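\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,shuffle}
\usepackage[a4paper]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{qu}{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\sh}{\shuffle}
\newcommand{\dm}{\mathfrak{dm}}
\newcommand{\ZK}{\mathcal{Z}^{K}}
\newcommand{\Zf}{\mathcal{Z}^{f}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hh}{\tilde h}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{\bf Kawashima's relations and the algebra of\\ formal multiple zeta values}
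\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extended double shuffle relations and Kawashima's relations are both conjectured to give all relations among multiple zeta values. Neither family is known to imply the other. We prove that they are nevertheless equally strong: the two quotients of the shuffle algebra which they define are isomorphic as graded algebras. Hence they give the same number of relations in every weight, and the two completeness conjectures are equivalent. Moreover, Kawashima's relations imply the extended double shuffle relations if and only if the latter imply duality. We also show that all of Kawashima's relations follow from the linear ones and those in which one index has depth one.
\end{abstract}

\tableofcontents

\section{Introduction}
For integers $k_1\geq 2$ and $k_2,\dots,k_r\geq 1$ one has the multiple zeta value
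\[ \zeta(k_1,\dots,k_r)=\sum_{n_1>\dots>n_r>0}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}} \]
of weight $k_1+\dots+k_r$ and depth $r$. To write down relations among these numbers, put $\h=\Q\langle x,y\rangle$, $\h^1=\Q+\h y$, $\h^0=\Q+x\h y$ and $y_k=x^{k-1}y$. We view $\zeta$ as the linear map $\h^0\to\R$ sending $y_{k_1}\cdots y_{k_r}$ to $\zeta(k_1,\dots,k_r)$. It is multiplicative for the shuffle product $\sh$ and for the stuffle product $\ast$, which is the product on $\h^1$ with unit $1$ and
\[ y_ku\ast y_lv=y_k(u\ast y_lv)+y_l(y_ku\ast v)+y_{k+l}(u\ast v)\,. \]
Let $\reg:(\h^1,\sh)\to(\h^0,\sh)$ be the homomorphism which fixes $\h^0$ and kills $y$. The \emph{extended double shuffle relations} are the elements $\reg(u\ast v-u\sh v)$ with $u\in\h^0$ and $v\in\h^1$. They generate an ideal $I^f$ of $(\h^0,\sh)$, and $\Zf=\h^0/I^f$ is the algebra of formal multiple zeta values. Ihara, Kaneko and Zagier \cite{IKZ} showed that $I^f\subset\ker\zeta$ and conjectured that equality holds. By a theorem of Ecalle and Racinet \cite{Rac}, $\Zf$ is a polynomial algebra.

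A second large family was found by Kawashima \cite{Kaw} by means of Newton series. Let $\varphi$ be the automorphism of $\h$ with $\varphi(x)=x+y$ and $\varphi(y)=-y$, and set $y_ku\circledast y_lv=y_{k+l}(u\ast v)$. In the form given in \cite{Tan}, his theorem says that $\zeta$ vanishes on
\[ \kappa_m(u,v)=\varphi(u\ast v)\circledast y^m-\sum_{\substack{i+j=m\\ i,j\geq1}}\big(\varphi(u)\circledast y^i\big)\sh\big(\varphi(v)\circledast y^j\big)\qquad(m\geq1,\ u,v\in\h y)\,. \]
For instance $\kappa_1(y,y)$ and $\kappa_2(y,y)$ give
\[ \zeta(2,1)=\zeta(3)\,,\qquad 2\zeta(2,1,1)+\zeta(2,2)-\zeta(3,1)=\zeta(2)^2\,. \]
We write $I^K$ for the ideal of $(\h^0,\sh)$ generated by all $\kappa_m(u,v)$, and $\ZK=\h^0/I^K$.

The linear relations $\kappa_1$ already contain duality and Ohno's relations \cite{Kaw}, the quasi-derivation relations \cite{Tan} and the cyclic sum formula \cite{TW}. Computations in low weights have led to the expectation that $I^K=\ker\zeta$ as well (see \cite{Tan}, \cite{KY}). Kaneko and Yamamoto \cite{KY} deduced Kawashima's relations from the extended double shuffle relations together with duality, and Kaneko, Xu and Yamamoto \cite{KXY} related them to regularised sums of Hurwitz type. But it is a long-standing open problem whether duality follows from the extended double shuffle relations (see \cite[\S7.2]{KM}). So these results give no inclusion between $I^K$ and $I^f$, and no inequality between their sizes.

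\begin{qu}
\emph{Are Kawashima's relations as strong as the extended double shuffle relations?}
\end{qu}

We answer this in all weights. A lower index $k$ denotes the part of weight $k$.

\begin{thmx}\label{thm:A}
\begin{enumerate}[i)]
\item The graded $\Q$-algebras $\ZK$ and $\Zf$ are isomorphic. In particular $\ZK$ is a polynomial algebra, and $\dim I^K_k=\dim I^f_k$ for every $k$.
\item We have $I^K=\ker\zeta$ if and only if $I^f=\ker\zeta$. The same equivalence holds in each fixed weight.
\item The following are equivalent: (a) $I^f\subset I^K$; (b) $I^K\subset I^f$; (c) $I^f$ contains the duality relations.
\end{enumerate}
\end{thmx}

The proof shows at the same time that most of the quadratic relations are redundant.

\begin{thmx}\label{thm:B}
The ideal $I^K$ is generated by the elements $\kappa_1(u,v)$ and $\kappa_m(u,y_k)$, where $u,v\in\h y$ and $m,k\geq1$.
\end{thmx}

We do not prove either completeness conjecture, and we do not prove that $I^K=I^f$. The two algebras are compared through a change of path. The double shuffle relations are conditions on the path from $0$ to $1$ in $\mathbb{P}^1\setminus\{0,1,\infty\}$. After applying $\varphi$, Kawashima's relations turn out to express the same stuffle structure through the path from $0$ to $\infty$. On the level of Lie algebras the two paths are polynomials $\psi$ and $\chi$ related by
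\[ [y,\psi]+[x-y,\chi]=0\,. \]
It is known that every double shuffle element $\psi$ has such a partner $\chi$, by work of Schneps \cite{Sch1}, \cite{Sch2}, Enriquez and Furusho \cite{EF} and Ren \cite{Ren}; see also \cite{KM}. Our main point is that the partners are exactly the solutions of Kawashima's relations modulo products.

\medskip
{\bf Outline}: In Section 2 we rewrite Kawashima's relations as one condition on a generating series. In Section 3 we solve this condition modulo products. In Section 4 we exponentiate the solutions, as Racinet did for the double shuffle relations, and prove the two theorems.

\section{Kawashima's relations and their generating series}
Throughout, $R$ is a commutative $\Q$-algebra, $(A|w)$ is the coefficient of a word $w$ in a series $A\in R\langle\langle x,y\rangle\rangle$, extended linearly in $w$, and
\[ z=x-y\,. \]
The variables $s,t$ are central and have weight one. Let $\Delta$ be the coproduct for which $x$ and $y$ are primitive, and let $\cG(R)$ be the set of series which are group-like for $\Delta$ and have no terms of weight one. Since $(\h,\sh)=\h^0[x,y]$, the map $\Phi\mapsto(\Phi|\,\cdot\,)$ identifies $\cG(R)$ with the set of homomorphisms $(\h^0,\sh)\to R$.

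Under concatenation $\h^1$ is the free algebra on $y_1,y_2,\dots$. We put $y_0=1$ and
\[ H(s)=\sum_{k\geq0}y_ks^{-k}=1+(s-x)^{-1}y\,. \]
The coproduct $\Delta_\ast$ on $\h^1$ dual to the stuffle product is the algebra homomorphism with
\[ \Delta_\ast H(s)=H(s)\otimes H(s)\,. \]
For elements of $\h^1$ and its completions, the words \emph{primitive} and \emph{group-like} will refer to $\Delta_\ast$.

\begin{dfn}
Let $a,b\in\{x,z\}$. Since $\h y\h=\bigoplus_i a^iy\h$ and $\h=\bigoplus_j\h^1b^j$, every $A\in\h y\h$ has a unique expression $A=\sum_{i,j}a^i\,y\,A_{ij}\,b^j$ with $A_{ij}\in\h^1$. We set
\[ A^{ab}(t,s)=\sum_{i,j\geq0}A_{ij}\,t^is^j\in\h^1[t,s]\,, \]
and we apply this weight by weight to series.
\end{dfn}

We write $[\,\cdot\,]_+$ for the part of an expression with no negative powers of $s$ and $t$, and $[\,\cdot\,]_-$ for the rest.

\begin{lem}\label{lem:change}
Let $A\in\h y\h$.
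\begin{enumerate}[i)]
\item $A^{zb}=[H(t)A^{xb}]_+$ and $A^{az}=[A^{ax}H(s)]_+$.
\item $\big(A^{zx}(t,0)\,\big|\,w\big)=\big(A\,\big|\,(1-tx)^{-1}(x+y)w\big)$ for all $w\in\h^1$.
\end{enumerate}
\end{lem}
\begin{proof}
From $x^n-z^n=\sum_{i<n}z^iyx^{n-1-i}=\sum_{j<n}x^{n-1-j}yz^j$ we get, for $w\in\h^1$,
\[ x^nyw=\sum_{i=0}^n z^i\,y\,y_{n-i}w\,,\qquad ywx^n=\sum_{j=0}^n y\,wy_{n-j}\,z^j\,. \]
This is i). Statement ii) follows from $(z|x)=(y|x+y)=1$ and $(y|x)=(z|x+y)=0$.
\end{proof}

The transpose of $\varphi$ is the involution $x\mapsto x$, $y\mapsto z$. So if $\chi=\Phi(x,z)$, then $(\Phi|w)=(\chi|\varphi(w))$, and $\chi\in\cG(R)$ if and only if $\Phi\in\cG(R)$. For $\chi\in\cG(R)$ we put
\begin{equation}\label{eq:K}
K_\chi(t)=(\chi x-z\chi)^{zx}(t,0)=1-t\,(\chi-1)^{zx}(t,0)\,.
\end{equation}
Let $\cK(R)$ be the set of $\chi\in\cG(R)$ for which $K_\chi(t)$ is the product of a unit of $R[[t]]$ and a group-like series. Finally let $e_t=(1-ty)^{-1}$, which is invertible in $(\h^1[[t]],\ast)$.

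\begin{prop}\label{prop:gen}
Let $\Phi\in\cG(R)$ and $\chi=\Phi(x,z)$. Define a linear map $F_t:\h^1\to R[[t]]$ by $F_t(1)=1$ and $F_t(w)=\sum_{m\geq1}(\Phi\,|\,\varphi(w)\circledast y^m)\,t^m$ for $w\in\h y$. Then
\begin{equation}\label{eq:F}
F_t(w)=\big(K_\chi(-t)\,\big|\,w\ast e_t\big)\qquad(w\in\h^1)\,.
\end{equation}
The series $\Phi$ vanishes on $I^K$ if and only if $\chi\in\cK(R)$.
\end{prop}
\begin{proof}
As in \cite{IKZ}, we describe products with a geometric series by automorphisms of $\h[[t]]$. Let
\[ \sigma(x)=x\,,\quad\sigma(y)=(1+tx)\,y\,e_t\,,\qquad \mu(x)=x\,e_{-t}\,,\quad\mu(y)=y\,e_{-t}\,. \]
Directly from the definitions of the products, for $w\in\h^1$, $u\in\h y$ and $v\in\h$,
\[ w\ast e_t=e_t\,\sigma(w)\,,\qquad\sum_{m\geq1}t^m\,u\circledast y^m=\sigma\big(tx(1+tx)^{-1}u\big)\,,\qquad v\sh e_{-t}=e_{-t}\,\mu(v)\,. \]
We have $\sigma(x+y)=(x+y)e_t$ and $\mu(e_t)=1+ty$. Evaluating on $x$ and $x+y$ therefore gives $\varphi\sigma\varphi=\mu\sigma$. We also get $\mu(v)=(e_tv)\sh e_{-t}$, and so $(\chi|\mu(v))=(\chi|e_tv)$ because $(\chi|e_{-t})=1$.

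Put $B=(1+t(x+y))^{-1}\,t(x+y)$. Since $\sigma(1+t(x+y))=(1+tx)e_t$, we have
\[ e_t\,\sigma(B)=t(1+tx)^{-1}(x+y)\,e_t\,. \]
For every $w\in\h^1$ it follows that
\begin{align*}
\big(\Phi\,\big|\,\sigma(tx(1+tx)^{-1}\varphi(w))\big)&=\big(\chi\,\big|\,\varphi\sigma\varphi(Bw)\big)=\big(\chi\,\big|\,e_t\,\sigma(B)\sigma(w)\big)\\
&=t\,\big(\chi\,\big|\,(1+tx)^{-1}(x+y)(w\ast e_t)\big)\,.
\end{align*}
The left side is $F_t(w)$ for $w\in\h y$, and it is $0$ for $w=1$. Lemma \ref{lem:change} ii) now gives \eqref{eq:F}.

By definition, $\Phi$ vanishes on $I^K$ exactly when $F_t$ is multiplicative for $\ast$. In that case \eqref{eq:F} shows that $(K_\chi(-t)|w)=F_t(e_t)^{-1}F_t(w)$, so $\chi\in\cK(R)$. Conversely, if $K_\chi(-t)$ is a multiple of a group-like series $G$, then $F_t$ is a multiple of $(G|\,\cdot\,)$ by \eqref{eq:F}. The factor is $1$ because $F_t(1)=1$.
\end{proof}

\section{The relations modulo products}
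In this section everything is polynomial and defined over $\Q$. Let $L_n\subset\h$ be the space of Lie polynomials of weight $n$, and let $\pi:\h\to\h^1$ be the projection with kernel $\h x$.

\begin{dfn}[\cite{Rac}]
For $n\geq3$ let $\dm_n$ be the space of $\psi\in L_n$ such that
\[ \pi(\psi)+c_\psi\,y_1^n\quad\text{is primitive, where}\quad c_\psi=\frac{(-1)^{n-1}}{n}\,(\psi|y_n)\,. \]
The sum of these spaces is the double shuffle Lie algebra.
\end{dfn}

We will use three kinds of operators.

\emph{Translations.} For a central variable $c$ let $\theta_c$ be the automorphism $x\mapsto x+c$, $y\mapsto y$. It preserves $\h^1[c]$ and sends $H(s)$ to $H(s-c)$, so it commutes with $\Delta_\ast$. It fixes $L_n$ for $n\geq2$. If $A\in\h y\h$ is fixed by $\theta_c$, then $A^{ab}(t,s)=\theta_cA^{ab}(t+c,s+c)$, and hence
\begin{equation}\label{eq:transl}
A^{ab}(t,s)=\theta_{-s}A^{ab}(t-s,0)\,.
\end{equation}

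\emph{Reversal.} Let $\iota$ be the anti-automorphism of $\h^1$ with $\iota H(s)=H(-s)$. It commutes with $\Delta_\ast$. The antipode of $(\h,\Delta)$ is $-1$ on Lie polynomials and sends $yw$ to $-y\,\iota(w)$ for $w\in\h^1$. Thus
\begin{equation}\label{eq:rev}
\chi^{xz}(t,s)=\iota\,\chi^{zx}(-s,-t)\qquad(\chi\in L_n,\ n\geq2)\,.
\end{equation}

\emph{Derivations.} For $k\geq1$ define $\delta_k$ on $\h^1$ by $(\delta_kA|w)=(A|w\ast y_k)$. This is the derivation with $\delta_kH(s)=s^{-k}H(s)$. We write $\delta=\delta_1$. Evaluating on $H(s)$ shows that
\begin{equation}\label{eq:delta}
\delta\,\iota=-\iota\,\delta\,,\qquad\delta\,\theta_c=\theta_c\sum_{k\geq1}c^{k-1}\delta_k\,.
\end{equation}
If $A$ is primitive, then $\delta A$ is the scalar $(A|y_1)$. The map $\nu(A)=(e^{\lambda\delta}A\,|\,1)$ is the algebra homomorphism $\h^1\to\Q[\lambda]$ with $\nu H(s)=e^{\lambda/s}$. With $\lambda=y_1$ it is a retraction of Hopf algebras from $\h^1$ onto $\Q[y_1]$.

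\medskip
The second part of the next lemma is a form of a criterion of Schneps \cite[Theorem 2.1]{Sch1}.

\begin{lem}\label{lem:crit}
\begin{enumerate}[i)]
\item Let $u$ be one of the generators of a free associative $\Q$-algebra $\mathcal F$. The centraliser of $u\otimes1+1\otimes u$ in $\mathcal F\otimes\mathcal F$ is $\Q[u]\otimes\Q[u]$.
\item Let $\{u,v\}=\{y,z\}$ and $A\in L_n$ with $n\geq2$. Suppose that $[v,A]$, written in the letters $u$ and $v$, contains no word which begins and ends with $v$. Then $[v,A]+[u,B]=0$ for a unique $B\in L_n$.
\end{enumerate}
\end{lem}
\begin{proof}
i) The algebra $\mathcal F$ is the direct sum of $\Q[u]$ and the spaces $\Q[u]\,w\,\Q[u]\cong\Q[t,s]$, where $w$ runs over the nonempty words which neither begin nor end with $u$. On these summands $\ad u$ acts by $0$ and by $t-s$ respectively. Each resulting summand of $\mathcal F\otimes\mathcal F$ other than $\Q[u]\otimes\Q[u]$ is therefore a polynomial ring on which the commutator acts as multiplication by a nonzero linear form.

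ii) Write $[v,A]=\sum u^iC_{ij}u^j$, where the $C_{ij}$ are combinations of words which begin and end with $v$. The left side is fixed by the automorphism $\theta':u\mapsto u+c$, $v\mapsto v$. Hence $0=C_{00}=\theta'\big(\sum C_{ij}c^{i+j}\big)$. So $\sum C_{ij}t^is^j$ is divisible by $t-s$, which means that $[v,A]=-[u,B]$ for some $B\in\h v\h$ of weight $n$. As $[u,B]$ is a Lie polynomial, $\Delta B-B\otimes1-1\otimes B$ commutes with $\Delta u$ and lies in $\Q[u]\otimes\Q[u]$ by i). It also vanishes for $v=0$, so it is zero and $B\in L_n$. Uniqueness holds because $\ad u$ is injective on $\h v\h$.
\end{proof}

To $\psi\in L_n$ with $n\geq2$ we attach the two polynomials
\[ h(s)=(y\psi)^{xx}=\sum_j h_js^j\,,\qquad\hh(t)=(\psi y)^{xx}=\sum_i\hh_it^i\,. \]
In other words $\psi=\sum h_jx^j$ and $\psi y=\sum x^iy\hh_i$. Translation and reversal give
\begin{equation}\label{eq:h}
h(s)=\theta_{-s}\,\pi(\psi)\,,\qquad\hh(s)=-\iota\,h(-s)\,.
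\end{equation}
Let $\Res$ denote the coefficient of $s^{-1}$. By the definitions and Lemma \ref{lem:change} i),
\begin{align}
\Res\big(h(s)H(s)\big)&=\psi y=\Res\big(H(s)\hh(s)\big)\,,\label{eq:res}\\
[y,\psi]^{zz}&=[h(s)H(s)]_+-[H(t)\hh(t)]_+\,.\label{eq:zz}
\end{align}
We call $\psi,\chi\in L_n$ \emph{partners} if $[y,\psi]+[z,\chi]=0$. Each of the two determines the other.

\begin{lem}\label{lem:partner}
Let $\psi,\chi\in L_n$ be partners, $n\geq2$, and let $\partial_\psi$ be the derivation $x\mapsto[\psi,x]$, $y\mapsto0$.
\begin{enumerate}[i)]
\item $\displaystyle\chi^{zx}(t,s)=\frac{h(t)-h(s)}{t-s}$ and $\big((\chi-\psi)y\big)^{zx}=-h(t)$.
\item $\partial_\psi H(s)=h(s)H(s)-H(s)\hh(s)$, and this series is $O(s^{-2})$.
\end{enumerate}
\end{lem}
\begin{proof}
i) We have $\chi x-z\chi=(\chi-\psi)y+y\psi$. Hence $(s-t)\chi^{zx}=f(t)+h(s)$, where $f=((\chi-\psi)y)^{zx}$ does not depend on $s$. Setting $s=t$ gives $f=-h$.

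ii) Since $[y,\psi]^{zz}=(s-t)\chi^{zz}$ vanishes for $s=t$, equation \eqref{eq:zz} gives $[hH-H\hh]_+=0$. The residue vanishes by \eqref{eq:res}. Finally $x^j(s-x)^{-1}=[s^j(s-x)^{-1}]_-$, and therefore
\[ \partial_\psi H(s)=\psi(s-x)^{-1}y-(s-x)^{-1}\psi y=[hH]_--[H\hh]_-\,.\qedhere \]
\end{proof}

The following result is known (\cite{Sch2}, \cite{EF}, \cite{Ren}). We include a proof because it is short in this notation.

\begin{prop}\label{prop:forward}
Let $\psi\in\dm_n$. Then $h_\ast=h+c_\psi y_1^n$ and $\hh_\ast=\hh+c_\psi y_1^n$ are primitive, and $\psi$ has a partner $\chi_\psi$.
\end{prop}
\begin{proof}
By \eqref{eq:h} the polynomials $h+c_\psi y_1^n$ and $\hh-(-1)^nc_\psi y_1^n$ are primitive. With $a=(\psi|y_n)$, their coefficients of $y_1$ are $(-1)^{n-1}as^{n-1}$ and $as^{n-1}$. Applying $\nu$ to \eqref{eq:res} gives
\[ \frac{(-1)^{n-1}a}{n!}-c_\psi=\frac{a}{n!}+(-1)^nc_\psi\,. \]
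For even $n\geq4$ this says $a/n=a/n!$, so $a=c_\psi=0$. Thus in all cases $h_\ast$ and $\hh_\ast$ are primitive, and $\delta h_\ast=\delta\hh_\ast$ is a scalar.

By \eqref{eq:res} we have $\Res(h_\ast H-H\hh_\ast)=0$. Applying $\delta$ shows that the coefficient of $s^0$ in $hH-H\hh$ is zero. By \eqref{eq:zz} this means $[y,\psi]^{zz}(0,0)=0$, and Lemma \ref{lem:crit} ii) applies with $v=y$.
\end{proof}

We now come to the main step, which goes in the opposite direction.

\begin{thm}\label{thm:converse}
Let $n\geq3$, $\chi\in L_n$ and $P=\chi^{zx}$. Assume that
\begin{enumerate}[(a)]
\item $(P(0,0)\,|\,u\ast v)=0$ for all $u,v\in\h y$,
\item $(P(t,0)\,|\,u\ast y_k)=0$ for all $u\in\h y$ and $k\geq1$.
\end{enumerate}
Then $\chi=\chi_\psi$ for some $\psi\in\dm_n$.
\end{thm}
\begin{proof}
Put $Q=\chi^{xz}$ and $G=\chi^{zz}$. By Lemma \ref{lem:change} i),
\begin{equation}\label{eq:G}
G=[P\,H(s)]_+=[H(t)\,Q]_+\,.
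\end{equation}
Condition (b) says that every $\delta_kP(t,0)$ lies in $\Q[t]$. By \eqref{eq:transl}, \eqref{eq:rev} and \eqref{eq:delta} it follows that
\[ p=\delta P\quad\text{and}\quad q=\delta Q\quad\text{lie in }\Q[t,s]\,. \]
Let $\alpha=(\chi|y_n)$. Then $\chi\equiv\alpha\,(\ad x)^{n-1}y$ modulo $(\h y\h)^2$, so the coefficient of the empty word in both $P$ and $Q$ is $E=\alpha(t-s)^{n-1}$. We will use the commuting operators $S=[s^{-1}\,\cdot\,]_+$ and $T=[t^{-1}\,\cdot\,]_+$, and we set $D=S-T$.

\emph{Step 1: $\alpha=0$.} Applying $\nu$ to \eqref{eq:G} gives $e^{\lambda S}(E+\lambda p)=e^{\lambda T}(E+\lambda q)$, that is, $e^{\lambda D}(E+\lambda p)=E+\lambda q$. The coefficients of $\lambda$, $\lambda^2$ and $\lambda^3$ give
\begin{equation}\label{eq:three}
DE+p=q\,,\qquad D^2E+2Dp=0\,,\qquad D^3E+3D^2p=0\,.
\end{equation}
The last two equations imply $D^3E=0$. For $n\geq4$ the coefficient of $t^{n-4}$ in $D^3E$ is
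\[ -\alpha\left(\binom{n-1}{3}+3\binom{n-1}{2}+3(n-1)+1\right), \]
so $\alpha=0$. For $n=3$ we use (a) and Lemma \ref{lem:change} ii):
\[ 0=\big(\chi\,\big|\,(x+y)(y\ast y)\big)=\big(\chi\,\big|\,x^2y+xy\sh y+2y^3\big)=\alpha\,. \]

\emph{Step 2: $\chi$ has a partner.} Now \eqref{eq:three} gives $p=q$ and $Sp=Tp$. Applying $\delta$ to \eqref{eq:G} yields
\[ SG+\sum_{k\geq0}y_k\,S^kp=TG+\sum_{k\geq0}y_k\,T^kp\,, \]
and hence $SG=TG$. The part of $[z,\chi]$ consisting of words in $y,z$ which begin and end with $z$ is
\[ \sum_{i,j\geq0}z^{i+1}\,y\,(G_{i,j+1}-G_{i+1,j})\,z^{j+1}=0\,. \]
By Lemma \ref{lem:crit} ii) with $v=z$, the polynomial $\chi$ has a partner $\psi\in L_n$.

\emph{Step 3: $\psi\in\dm_n$.} By Lemma \ref{lem:partner} i) and \eqref{eq:transl}, the derivative of $h$ is
\[ h'(s)=P(s,s)=\theta_{-s}P(0,0)\,, \]
and this is primitive by (a). Write $\overline\Delta_\ast A=\Delta_\ast A-A\otimes1-1\otimes A$. Then $C=\overline\Delta_\ast h(s)$ does not depend on $s$, and by \eqref{eq:h} neither does $\tilde C=\overline\Delta_\ast\hh(s)$. For $M=hH-H\hh$ we have
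\[ \Delta_\ast M-M\otimes H-H\otimes M=C\,(H\otimes H)-(H\otimes H)\,\tilde C\,. \]
The left side is $O(s^{-2})$ by Lemma \ref{lem:partner} ii). The coefficients of $s^0$ and $s^{-1}$ on the right therefore give
\[ C=\tilde C\,,\qquad[C,\,y_1\otimes1+1\otimes y_1]=0\,. \]
By Lemma \ref{lem:crit} i) we get $C\in\Q[y_1]\otimes\Q[y_1]$. Using $\nu$ as a retraction onto $\Q[y_1]$, we obtain $C=(\nu\otimes\nu)C=\overline\Delta_\ast\nu(h(0))$. By homogeneity $\nu(h(0))=-c\,y_1^n$ for some $c\in\Q$. So $\pi(\psi)+c\,y_1^n$ is primitive.

Finally, Newton's identities say that $y_1^n\equiv\frac{(-1)^{n-1}}{n}y_n$ modulo stuffle products of elements of $\h y$. A primitive element vanishes on such products, and $(\psi|y^n)=0$. Hence $c=c_\psi$.
\end{proof}

\begin{ex}\label{ex:three}
The space $\dm_3$ is spanned by $\psi=[z,[x,y]]$, whose partner is $\chi=[[x,y],y]$. Here
\begin{align*}
h(s)&=y_3+y_2y_1-2y_1y_2+(y_1^2-2y_2)\,s+y_1s^2\,,\\
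\chi^{zx}(t,s)&=y_1^2-2y_2+(t+s)\,y_1\,.
\end{align*}
The second polynomial is primitive and is the divided difference of the first. In this example $\chi(x,z)=\psi$.
\end{ex}

\section{The algebras $\ZK$ and $\Zf$}
Theorem \ref{thm:converse} will bound $\ZK$ from above. For the lower bound we need enough solutions of the full quadratic relations. For $\psi\in\dm_n$ let $d_\psi$ be the derivation $x\mapsto0$, $y\mapsto[y,\psi]$, and put
\[ \rho_\psi(A)=\chi_\psi A+d_\psi(A)\,. \]
This operator raises the weight by $n$, and $\rho_\psi(1)=\chi_\psi$.

\begin{prop}\label{prop:action}
For $\psi\in\dm_n$ and $r\in R$, the operator $\exp(r\rho_\psi)$ maps $\cK(R)$ to itself.
\end{prop}
\begin{proof}
The operator $\rho_\psi$ is a coderivation for $\Delta$, so its exponential preserves $\cG(R)$. Since $d_\psi(x)=0$ and $d_\psi(z)=[z,\chi_\psi]$, it commutes with right multiplication by $x$ and with left multiplication by $z$. In particular it commutes with the map $\chi\mapsto\chi x-z\chi$ in \eqref{eq:K}.

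We have $d_\psi=\partial_\psi-\ad\psi$, so for $w\in\h^1$
\[ \rho_\psi(yw)=(\chi_\psi-\psi)yw+y\,\partial_\psi(w)+yw\psi\,. \]
By Lemma \ref{lem:partner} i), the map $A\mapsto A^{zx}(t,0)$ therefore turns $\rho_\psi$ into the $R[[t]]$-linear operator
\begin{equation}\label{eq:op}
K\longmapsto-h(t)K+\partial_\psi K+Kh(0)=-h_\ast(t)K+\partial_\ast K+Kh_\ast(0)\,,
\end{equation}
where $\partial_\ast=\partial_\psi+c_\psi\ad(y_1^n)$. By Lemma \ref{lem:partner} ii) the derivation $\partial_\ast$ of $\h^1$ satisfies $\partial_\ast H=h_\ast H-H\hh_\ast$. As $h_\ast$ and $\hh_\ast$ are primitive, the identity
\[ \Delta_\ast\partial_\ast=(\partial_\ast\otimes1+1\otimes\partial_\ast)\Delta_\ast \]
holds on $H(s)$, and hence on all of $\h^1$. Left and right multiplications by primitive elements are coderivations too. So \eqref{eq:op} is a coderivation for $\Delta_\ast$ which raises the weight. Its exponential preserves the group-like series, and by linearity also their multiples by units of $R[[t]]$.
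\end{proof}

We use the following description of $\Zf$. An exposition in this form is given in \cite{BCK}.

\begin{thm}[Ecalle, Racinet \cite{Rac}]\label{thm:racinet}
The graded algebra $\Zf$ is a polynomial algebra with one generator of weight $2$ and $\dim\dm_n$ generators of weight $n$ for each $n\geq3$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:A} i) and Theorem \ref{thm:B}]
Let $I'\subset I^K$ be the ideal generated by the elements in Theorem \ref{thm:B}, and let $\mathcal Z'=\h^0/I'$.

\emph{Upper bound.} A linear form on $\mathcal Z'_n$, $n\geq2$, which vanishes on products of elements of positive weight is given by a Lie polynomial $\phi\in L_n$ such that $1+\epsilon\phi\in\cG(\Q[\epsilon]/(\epsilon^2))$ vanishes on $I'$. Let $\chi=\phi(x,z)$ and $P=\chi^{zx}$. Formula \eqref{eq:F} gives
\[ \sum_{m\geq1}\big(\phi\,\big|\,\kappa_m(u,v)\big)\,t^m=t\,\big(P(-t,0)\,\big|\,u\ast v\ast e_t\big)\qquad(u,v\in\h y)\,. \]
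The relations $\kappa_1(u,v)$ thus give condition (a) of Theorem \ref{thm:converse}. The relations $\kappa_m(u,y_k)$ give condition (b), because $u\mapsto u\ast e_t$ is a bijection of $(\h y)[[t]]$. So for $n\geq3$ we have
\begin{equation}\label{eq:tangent}
\phi(x,z)=\chi_\psi\quad\text{for some }\psi\in\dm_n\,.
\end{equation}
Hence $\mathcal Z'$ needs at most $\dim\dm_n$ generators of weight $n\geq3$, and at most one of weight $2$. By Theorem \ref{thm:racinet} there are surjections of graded algebras
\begin{equation}\label{eq:surj}
\Zf\longrightarrow\mathcal Z'\longrightarrow\ZK\,.
\end{equation}

\emph{An even solution.} By Proposition \ref{prop:gen}, the elements of $\cK(R)$ correspond to the homomorphisms $\ZK\to R$. By Kawashima's theorem the real multiple zeta values give an element of $\cK(\R)$. Its part of weight $2$ is nonzero, since $\zeta(2)\neq0$.

Suppose that $\chi\in\cK(\R)$, and that $n$ is the smallest odd weight with $\chi_n\neq0$. Every product of weight $n$ has a factor of smaller odd weight. So the corresponding homomorphism vanishes on the products in $\ZK_n$. By \eqref{eq:tangent} we can write $\chi_n=\sum_i r_i\chi_{\psi_i}$ with $r_i\in\R$ and $\psi_i\in\dm_n$. Applying the operators $\exp(-r_i\rho_{\psi_i})$ removes $\chi_n$ and does not change the lower weights. By Proposition \ref{prop:action} we stay in $\cK(\R)$. Repeating this, we obtain in the limit an element $\chi^{\mathrm{ev}}\in\cK(\R)$ with no terms of odd weight and with $\chi^{\mathrm{ev}}_2\neq0$.

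\emph{Lower bound.} Choose a homogeneous basis $\psi_1,\psi_2,\dots$ of $\bigoplus_{n\geq3}\dm_n$, ordered by weight. Let $R=\R[r_0,r_1,r_2,\dots]$, where $r_0$ has weight $2$ and $r_i$ has the weight of $\psi_i$. Since $I^K$ is homogeneous, $\sum_kr_0^k\chi^{\mathrm{ev}}_{2k}$ lies in $\cK(R)$. By Proposition \ref{prop:action} so does
\[ \chi=\cdots\exp(r_2\rho_{\psi_2})\exp(r_1\rho_{\psi_1})\sum_{k\geq0}r_0^k\,\chi^{\mathrm{ev}}_{2k}\,, \]
where only finitely many factors matter in each weight. This series defines a homomorphism of graded $\R$-algebras $\ZK\otimes\R\to R$ whose image contains all coefficients of $\chi$. Modulo the square of the ideal $(r_0,r_1,\dots)$ we have
\[ \chi\equiv1+r_0\,\chi^{\mathrm{ev}}_2+\sum_{i\geq1}r_i\,\chi_{\psi_i}\,. \]
The polynomials $\chi^{\mathrm{ev}}_2,\chi_{\psi_1},\chi_{\psi_2},\dots$ are linearly independent, because $\psi\mapsto\chi_\psi$ is injective. So the homomorphism is surjective, and for all $k$
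\[ \dim_\Q\ZK_k\geq\dim_\R R_k=\dim_\Q\Zf_k\,. \]
Both maps in \eqref{eq:surj} are therefore isomorphisms. This proves $\ZK\cong\Zf$ and $I'=I^K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} ii) and iii)]
Both ideals are homogeneous and contained in $\ker\zeta$, and $\dim I^K_k=\dim I^f_k$ for all $k$. So any inclusion between them, in one weight or in all weights, is an equality. This gives ii) and the equivalence of (a) and (b) in iii).

The duality relations lie in the span of the $\kappa_1(u,v)$ by \cite{Kaw}, so (b) implies (c). By \cite[\S6]{KY}, a map from $\h^0$ to a $\Q$-algebra which satisfies the extended double shuffle relations and duality also satisfies Kawashima's relations. Applied to $\h^0\to\Zf$, this shows that (c) implies (b).
\end{proof}

\begin{rem}
The proof identifies the solutions of Kawashima's relations modulo products in weight $n\geq3$: they are exactly the Lie polynomials $\chi_\psi(x,z)$ with $\psi\in\dm_n$. In Example \ref{ex:three} this polynomial is $\psi$ itself. We do not know whether this is always the case.
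\end{rem}

We close with the number of relations. Let $\sum_kd_kX^k=(1-X^2-X^3)^{-1}$ be the series of Zagier's conjectured dimensions. By Theorem \ref{thm:A}, every computation of $\dim\Zf_k$ is also a computation of $\dim\ZK_k$. For example, the results of \cite{KNT} give $\dim\ZK_k\leq d_k$ for $k\leq20$. In Table \ref{tab} the first row is the rank of the linear relations $\kappa_1$ (see \cite{Tan}). The second row is the common dimension of the two ideals, which in this range is $2^{k-2}-d_k$ (see \cite{IKZ}).

\begin{table}[ht]\footnotesize
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}\hline
$k$ & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12\\ \hline
rank of the $\kappa_1(u,v)$ & 1 & 2 & 5 & 10 & 23 & 46 & 98 & 200 & 413 & 838\\ \hline
$\dim I^K_k=\dim I^f_k$ & 1 & 3 & 6 & 14 & 29 & 60 & 123 & 249 & 503 & 1012\\ \hline\hline
$\dim\h^0_k$ & 2 & 4 & 8 & 16 & 32 & 64 & 128 & 256 & 512 & 1024\\ \hline
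\end{tabular}
\caption{Numbers of independent relations in weight $k$.}\label{tab}
\end{center}
\end{table}

\end{document}
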